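\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\bar\delta}
\newcommand{\cG}{\mathcal G}
\newcommand{\keff}{k_{\texttt{eff}}}
\DeclareMathOperator{\Var}{Var}

\title{Neutron Clustering in the Monte Carlo Computation of $\keff$:\\ a sharp population threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The eigenvalue $\keff$ of the Neutron Transport Equation (NTE) and its fission source are computed in practice by Monte Carlo power iteration, with $N$ neutrons in each generation. For a fixed reactor the method converges as $N\to\infty$. In large reactors, however, the simulated neutrons gather in clusters, and there has been no agreement on what this does to the computed answer.

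We determine the effect for a homogeneous reactor of linear size $L$ with leakage. The shape is any smooth convex body, and the transport may be energy dependent with anisotropic scattering. The computed source, whether instantaneous or averaged over infinitely many generations, approaches the fundamental mode if and only if $N/L^2\to\infty$. For all large $N$ and $L$ the method underestimates $\keff$, by an amount of exact order $\min\{1/N,\,1/(L\sqrt N)\}$. Above the threshold we identify the leading constant. Below it the neutrons form one cluster of width $\sqrt N$, whose position is uniformly distributed. The algorithm then returns the Neumann ground state in place of the Dirichlet one.
\end{abstract}

\section{Introduction}

The criticality problem for the NTE asks for the leading eigenvalue $k=\keff$ of
\begin{equation}\label{keval}
(\mathcal T+\mathcal S)\phi+\frac1k\mathcal F\phi=0,
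\end{equation}
where, in backward form,
\[
\mathcal T f=\upsilon\cdot\nabla f-(\sigma_{\tt s}+\sigma_{\tt f})f,\quad
\mathcal S f=\sigma_{\tt s}\!\int_V f(r,\upsilon')\pi_{\tt s}(\upsilon,\upsilon')\dd\upsilon',\quad
\mathcal F f=\sigma_{\tt f}\!\int_V f(r,\upsilon')\pi_{\tt f}(\upsilon,\upsilon')\dd\upsilon'.
\]
Here $\sigma_{\tt s}$ and $\sigma_{\tt f}$ are the rates of scattering and fission, $\pi_{\tt s}$ is the probability density of the velocity after a scatter, and $\pi_{\tt f}$ is the mean yield of a fission. Capture counts as a fission without offspring. Velocities lie in $V=\{\upsilon\in\mathbb R^3:\upsilon_{\tt min}\le|\upsilon|\le\upsilon_{\tt max}\}$, with $0<\upsilon_{\tt min}<\upsilon_{\tt max}$. Positions lie in $D_L=LD$, where $D\subset\mathbb R^3$ is a bounded convex domain with smooth boundary and $L$ is large. A neutron that reaches $\partial D_L$ is lost. The medium is homogeneous and isotropic, in the following sense.

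\begin{itemize}
\item[\bf(H1):] $\sigma_{\tt s}$ and $\sigma_{\tt f}$ are bounded functions of $|\upsilon|$, $\inf\sigma_{\tt f}>0$, and $\pi_{\tt s}(O\upsilon,O\upsilon')=\pi_{\tt s}(\upsilon,\upsilon')$ for every orthogonal matrix $O$.
\item[\bf(H2):] $\pi_{\tt f}(\upsilon,\upsilon')=m(\upsilon)\chi(\upsilon')$, where $m$ and $\chi$ depend only on speed, $\chi$ is a probability density, and $0<\inf m\le\sup m\le N_{\tt max}$.
\end{itemize}
Both assumptions are in force throughout.

\bigskip

Cox, Horton, Kyprianou and Villemonais \cite{CHKV} identified $\keff$ as the growth factor of successive fission generations. They closed with a discussion of the algorithm used in industry, Monte Carlo power iteration. In that algorithm one generation is simulated at a time, and the population is held at a fixed size $N$. They noted that this creates bias and correlation, and left a formal analysis of Monte Carlo methods for $\keff$ to later work.

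For a fixed reactor the picture is now fairly clear. Brissenden and Garlick \cite{BG} showed by a formal expansion that the bias is of order $1/N$. Recently Cox, Davis, Hofstadler and Kyprianou \cite{CDHK} proved $L^p$ error bounds of order $N^{-1/2}$ for heterogeneous reactors whose fuel stays away from the boundary. For the related Fleming--Viot system in a fixed domain, Cardaliaguet, Cirant, Jackson and Souganidis \cite{CCJS} obtained a weak error of order $1/N$, uniformly in time. The constants in such results depend on the domain. They do not tell us how large $N$ has to be for a large reactor.

\bigskip

That question matters because of \emph{neutron clustering}, observed in criticality calculations by Dumonteil et al.\ \cite{D14}. Without leakage, the pair correlations satisfy closed equations. These show that a cluster has width $\sqrt N$, so that $N$ should be compared with $L^2$; see \cite{ZSP,MHB,dM,SM}. With leakage, the population control couples all the neutrons and the equations no longer close. This is the case in which bias arises. It was studied in \cite{D17} by simulation and through an approximate nonlinear diffusion equation, and a distorted flux profile was found at small $N$. On the other hand, it is argued in \cite{MD} that clustering should not be detrimental. The lack of consensus is reviewed in \cite{BBMZ}. We know of no rigorous result on clustering in the presence of leakage.

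\bigskip

The aim of this article is to describe the stationary state of power iteration jointly in $N$ and $L$. We prove that $N\gg L^2$ is necessary and sufficient for the computed source to be correct. We also find the order of the error in the source, and of the bias in $\keff$, in every regime. For $N\ll L^2$ the $1/N$ law for the bias fails, and the averaged source becomes flat, as if the boundary were reflecting.

There are two main ideas. The first is a ratio of a supersolution and a subsolution, which serves as a Lyapunov function and bounds the leakage sharply for all $N$ and $L$. The second is that the moment equations do close once they are weighted by powers of a cumulative survival factor. That factor lies in $(0,1]$, so the weights can be removed by polynomial approximation. We use the unbiasedness and tree formulae for Feynman--Kac particle systems \cite{DM,CDG}, arranged as in the lookdown construction of Donnelly and Kurtz \cite{DK}.

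\bigskip

Section \ref{Sform} formulates the eigenvalue problem and the algorithm, and Section \ref{Smain} states the results. Section \ref{Sbdry} contains the boundary estimates that all the proofs use. Sections \ref{Sabove} and \ref{Sbelow} treat the two sides of the threshold, and Section \ref{Sfinal} combines them. We end with some remarks in Section \ref{Sremarks}.

\section{Formulations of the eigenvalue problem and the algorithm}\label{Sform}

We write $\mu(f)=\int f\dd\mu$. A function $f$ on $D$ is identified with $f(\cdot/L)$ on $D_L$, and measures are identified in the same way. Distances are always measured in $D_L$, and $\delta(x)$ is the distance from $x$ to $\partial D_L$. Unless stated otherwise, positive constants $c,C$ depend only on $D$ and the cross sections, and $N$ and $L$ are larger than such a constant.

\subsection{The random walk of fission sites}

Release a neutron from the origin of $\mathbb R^3$ with velocity density $\chi$, and follow it through its scatters until its first fission. Let $k_\infty$ be the expected value of $m$ at this fission, and let $\bP$ be the law weighted by $m/k_\infty$. We call the path $\omega$ under $\bP$ a \emph{history}. Write $\xi$ for its endpoint and $|\omega|$ for its largest distance from the origin. Put $a=\bE|\xi|^2/6$. By (H1) and (H2):
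\begin{itemize}
\item[(P1)] the law of $\omega$ is invariant under orthogonal maps, and $\bE\,\e^{3\kappa|\omega|}<\infty$ for some $\kappa>0$;
\item[(P2)] $\xi$ has a density;
\item[(P3)] on the event of no scattering, $\omega$ is the segment $[0,\xi]$, and the density of $\xi$ on this event is bounded below on bounded sets.
\end{itemize}
Let $M_T$ be the largest displacement along $T$ independent histories placed end to end. By (P1) and Chernoff's bound,
\begin{equation}\label{max}
\bP(M_T>x)\le C\exp(-c\min\{x^2/T,x\}).
\end{equation}
For $x\in D_L$ define
\[
Qf(x)=\bE[f(x+\xi);\,x+\omega\subset D_L],\qquad q=1-Q1 .
\]
From (P1), (P3) and convexity,
\begin{equation}\label{q}
Q1\ge c,\qquad q\le C\e^{-\kappa\delta},\qquad q\ge c_b>0\ \text{ on }\{\delta\le b\}\text{ for each }b.
\end{equation}
The generational operator $\Psi_1$ of \cite{CHKV} is the product of two maps: an average of the velocity over $\chi$, and transport to the next fission. Their product in the other order is $k_\infty Q$. Hence $\keff=k_\infty\lambda$, where $\lambda$ is the leading eigenvalue of $Q$.

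Let $(P_t)$ be the Dirichlet heat semigroup of $a\Delta$ on $D$. Let $\lambda_D$ and $\varphi_D$ be the first eigenvalue and eigenfunction of $-a\Delta$, with $\max\varphi_D=1$. Let $\eta_D$ be the probability measure proportional to $\varphi_D(x)\dd x$. Operator norms refer to the supremum norm.

\begin{lemma}\label{spec}
As $L\to\infty$, $\|Q^{\lfloor tL^2\rfloor}-P_t\|\to0$, locally uniformly in $t>0$. There are a function $\varphi\ge0$ with $\sup\varphi=1$ and a probability measure $\eta$ such that $Q\varphi=\lambda\varphi$ and $\eta Q=\lambda\eta$. With $\Pi f=\varphi\,\eta(f)/\eta(\varphi)$, there is $\gamma>0$, independent of $L$, for which
\begin{equation}\label{gap}
\|\lambda^{-n}Q^n-\Pi\|\le C\e^{-\gamma n/L^2},\qquad n\ge0.
\end{equation}
Moreover $L^2(1-\lambda)\to\lambda_D$, $\varphi\to\varphi_D$ uniformly, and $\eta\to\eta_D$ in total variation.
\end{lemma}

\begin{proof}
Let $n=\lfloor tL^2\rfloor$, $n'=\lfloor\eps L^2\rfloor$ and $|f|\le1$, with $f=0$ outside the domain. If we ignore killing in the last $n'$ steps, $Q^nf$ changes by at most $Q^{n-n'}1-Q^n1$. By (P2), the central limit theorem holds in total variation \cite[\S19]{BR}. So these steps may then be replaced by the Gaussian kernel $G_\eps=\e^{\eps a\Delta}$, at a cost $o(1)$.

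The functions $G_\eps f$ are equicontinuous. Apply Donsker's theorem along any convergent sequence of times and of starting points in $\bar D$. The exit time is almost surely a continuous functional, since Brownian motion started on $\partial D$ leaves $\bar D$ at once. We find that $Q^{n-n'}G_\eps f-P_{t-\eps}G_\eps f\to0$ uniformly, and so
\[
\limsup_{L\to\infty}\|Q^n-P_t\|\le2\|P_{t-\eps}1-P_t1\|_\infty .
\]
Letting $\eps\to0$ proves the first claim.

The operator $P_1$ is compact, with simple dominant eigenvalue $\e^{-\lambda_D}$. Put $T=\lfloor L^2\rfloor$. By stability of a separated spectrum \cite[IV.3]{Kato}, $Q^T$ has a simple dominant eigenvalue, and this eigenvalue and its projection $\Pi$ converge to those of $P_1$. The resolvent formula gives $\|Q^{jT}(1-\Pi)\|\le Cr^j$ for a fixed $r<\e^{-\lambda_D}$. Since $Q$ is positive, so is $\Pi$. Since $Q$ commutes with $\Pi$, the eigenvectors are eigenvectors of $Q$. Writing $n=jT+i$ gives \eqref{gap}.
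\end{proof}

The measure $\eta$ is the true fission source, also called the fundamental mode.

\subsection{Monte Carlo power iteration}\label{Salg}

We consider multinomial population control with a bank of exactly $N$ fission sites. Let $\mu_n$ be the empirical probability measure of the bank in generation $n$. To build the next bank, repeat the following until $N$ sites have been stored.
\begin{itemize}
\item[(i)] Choose a site from $\mu_n$ and a velocity from $\chi$.
\item[(ii)] Follow the neutron until it leaks or undergoes fission.
\item[(iii)] At a fission, store the site with probability $m/N_{\tt max}$.
\end{itemize}
Sampling until the bank is full prevents extinction, as in the alive particle filter \cite{alive}. If $K_n$ neutrons were needed, the estimate of $\keff$ is $\hat k_n=N_{\tt max}(N-1)/(K_n-1)$.

Let $(\cG_n)$ be the natural filtration and let $\ell_n=\mu_n(q)$ be the \emph{leakage}. Given $\cG_n$, the new sites are independent with law
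\[
\nu_{n+1}=\frac{\mu_nQ}{1-\ell_n}.
\]
As $K_n$ is negative binomial, $\E[\hat k_n|\cG_n]=k_\infty(1-\ell_n)$.

By (P3), $\nu_{n+1}$ dominates a multiple of Lebesgue measure on $D_L$ that does not depend on $\mu_n$. So the chain satisfies Doeblin's condition and has a unique stationary law. From any initial bank, almost surely and for bounded $f$,
\[
\frac1n\sum_{j<n}\mu_j(f)\to\rho(f):=\E\mu_0(f),\qquad
\frac1n\sum_{j<n}\hat k_j\to k_{N,L}:=k_\infty(1-\E\ell_0).
\]
Here and below, $\E$ refers to the stationary process indexed by $\mathbb Z$, and $\E_\mu$ to the process started from $\mu$. We often omit the time index under $\E$. Thus $\rho$ and $k_{N,L}$ are the output of an infinitely long run.

\subsection{A many-to-few formula}

For $n\ge0$ put
\[
Z_n=\prod_{j=0}^{n-1}(1-\ell_j),\qquad\Lambda_n=-\log Z_n,\qquad Y_n=Z_n\mu_n .
\]
Then $Z_{n+1}\nu_{n+1}=Y_nQ$. By \eqref{q}, $\ell_n\le\Lambda_{n+1}-\Lambda_n\le C\ell_n$. A site $x$ of generation $n$ has an ancestral line $(x_j)_{j\le n}$, with $x_n=x$. We also regard $\mu_n$ and $Y_n$ as measures on these lines.

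The \emph{$p$-particle system} $(X^1,\dots,X^p)$ starts from $p$ independent samples of $\mu_0$. In each step, every particle first performs an independent history in $\mathbb R^3$. It then draws an independent uniform label from $\{1,\dots,N\}$. Each particle is replaced, together with its line, by a copy of the particle of lowest index with the same label. Particle $1$ is never replaced, so it is a random walk. Let $\zeta$ be the first step in which one of the $p$ histories leaves $D_L$. We use $\bE$ for this system too.

\begin{lemma}\label{m2f}
For bounded or non-negative $F$,
\[
\E[Y_n^{\otimes p}(F)\,|\,\cG_0]=\bE[F(X^1,\dots,X^p);\,\zeta>n\,|\,\cG_0],
\]
where the lines on the right are those present at time $n$.
\end{lemma}

\begin{proof}
To sample $p$ times from $\mu_{n+1}$ is to draw $p$ labels. Hence $\E[\mu_{n+1}^{\otimes p}(F)|\cG_n]=\nu_{n+1}^{\otimes p}(\mathcal CF)$, where $\mathcal C$ is the Markov operator of the replacement step. Multiplying by $Z_{n+1}^p$ gives $Y_n^{\otimes p}(Q^{\otimes p}\mathcal CF)$. Now iterate.
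\end{proof}

In the stationary setting each $X_0^i$ has law $\rho$, and the starting points are independent of the histories and labels.

\section{The population threshold}\label{Smain}

Our main result is the following.

\begin{theorem}\label{main}
Let $N,L\to\infty$. The following are equivalent.
\begin{itemize}
\item[(i)] $N/L^2\to\infty$.
\item[(ii)] The stationary source $\mu_0$ converges weakly to $\eta_D$, in probability.
\item[(iii)] The averaged source $\rho$ converges weakly to $\eta_D$.
\item[(iv)] The effect of leakage is computed correctly: $(k_\infty-k_{N,L})/(k_\infty-\keff)\to1$.
\end{itemize}
Moreover, there are constants $c,C,L_0$ such that, for all $N,L\ge L_0$,
\begin{equation}\label{bias}
c\min\Big\{\frac1N,\frac1{L\sqrt N}\Big\}\le\keff-k_{N,L}\le C\min\Big\{\frac1N,\frac1{L\sqrt N}\Big\}.
\end{equation}
For each non-constant $f\in C(\bar D)$, with $c,C,L_0$ depending also on $f$,
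\begin{equation}\label{mse}
c\min\{1,L^2/N\}\le\E\big[(\mu_0(f)-\eta(f))^2\big]\le C\min\{1,L^2/N\}.
\end{equation}
\end{theorem}

The next two theorems describe the two phases.

\begin{theorem}\label{above}
Let $L\to\infty$ and $N/L^2\to\infty$. Then $\|\rho-\eta\|_{\rm TV}\le CL^2/N$, and
\[
N(\keff-k_{N,L})\to\frac{k_\infty}2\left(\frac{\int_D\varphi_D\int_D\varphi_D^3}{\big(\int_D\varphi_D^2\big)^2}-1\right).
\]
\end{theorem}

The cross sections enter this limit only through $k_\infty$. For a ball it is about $0.118\,k_\infty$.

\begin{theorem}\label{below}
Let $N\to\infty$ and $N/L^2\to0$. Then $\mu_0$ converges in law to a unit mass at a uniformly distributed point of $D$. In particular, $\rho$ converges weakly to the uniform law on $D$. The width of the cluster is given by
\[
\frac1N\,\E\iint|x-y|^2\mu_0(\dd x)\mu_0(\dd y)\to12a .
\]
\end{theorem}

\section{Estimates near the boundary}\label{Sbdry}

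We need a smooth version of the distance. Extend $\delta$ to the signed distance on $\mathbb R^3$ and put $\bd=L\vartheta(\delta/L)$. Here $\vartheta$ is smooth and odd, $0\le\vartheta'\le1$, $\vartheta(t)=t$ on $[0,c_0]$, and $\vartheta$ is constant on $[2c_0,\infty)$. For small $c_0$, the function $\bd$ is smooth and $1$-Lipschitz, and its derivatives of order $j$ are $O(L^{1-j})$. On $D_L$ we have $c\delta\le\bd\le\delta$, and $|\nabla\bd|=1$ where $\bd<c_0L$. Let $w_r=\e^{-\bd/r}$.

\begin{lemma}\label{sub}
There are constants $b$ and $r_0$ with the following property. For $r\ge r_0$ and $2r\le s\le2L$, put
\[
F(t)=\e^{-t/r}-1+\frac sr(1-\e^{-t/s}),\qquad f_{r,s}=(F(\bd)-F(b))^+ .
\]
Then, on $D_L$, we have $0\le f_{r,s}\le s/r$ and
\begin{equation}\label{subeq}
Qf_{r,s}-f_{r,s}\ge c\,\frac{w_r}{r^2}-C\,\frac{w_s}{rs}.
\end{equation}
\end{lemma}

\begin{proof}
We have $F'(t)=(\e^{-t/s}-\e^{-t/r})/r$. So $F$ increases on $[0,\infty)$, and $0\le F(t)\le t^2\e^{|t|/r}/r^2$ on $\mathbb R$. Let $G=F(\bd)$. Where $\bd\ge c_0L$, we have $w_r/r^2\le w_s\e^{-c_0L/2r}/r^2\le Cw_s/(rs)$. Therefore, throughout $D_L$,
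\[
\Delta G=F''(\bd)|\nabla\bd|^2+F'(\bd)\Delta\bd\ge\frac{w_r}{r^2}-C\frac{w_s}{rs}.
\]
The third derivatives of $G$ at $x+y$ are at most $C\e^{|y|/r}\big(w_r(x)/r^3+w_s(x)/(rs)\big)$. For $r\ge2/\kappa$, Taylor's formula and (P1) give
\[
\bE\,G(x+\xi)-G(x)\ge\Big(a-\frac Cr\Big)\frac{w_r(x)}{r^2}-C\frac{w_s(x)}{rs}.
\]
A history that leaves $D_L$ has $|\omega|\ge\bd(x)$, and so $|\bd(x+\xi)|\le2|\omega|$. Such histories contribute at most $C\e^{-\kappa\bd(x)}/r^2$ to $\bE\,G(x+\xi)$. Choose $b$ so that this is at most $aw_r(x)/(4r^2)$ when $\bd(x)\ge b$. Then choose $r_0\ge\max\{4b,2/\kappa\}$ large. Since $f_{r,s}\ge G-F(b)$, with equality on $\{\bd\ge b\}$, we obtain \eqref{subeq} on that set.

If $\bd(x)<b$, then $f_{r,s}(x)=0$. By (P3), one step leads to $\{\bd\ge2b\}$ with probability at least $c$. There $f_{r,s}\ge F(2b)-F(b)\ge c/r^2$, so \eqref{subeq} holds again.
\end{proof}

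Population control only adds mass to what survives. As a result, the mean density near the boundary is at most of the order of the uniform density.

\begin{lemma}\label{occ}
For all $r\ge0$, $\rho(\delta\le r)\le C(1+r)/L$. For $r_0\le r\le L$, $T\le L^2$ and any initial bank $\mu$,
\[
\rho(w_r)\le C\frac rL,\qquad\E_\mu\sum_{n<T}\mu_n(w_r)\le Cr(r+\sqrt T).
\]
\end{lemma}

\begin{proof}
For $f\ge0$ we have $\E[\mu_{n+1}(f)|\cG_n]\ge\mu_n(Qf)$. With $f=f_{r,2L}$, stationarity and \eqref{subeq} give the bound on $\rho(w_r)$, which implies the first claim. With $f=f_{r,s}$, summing over $n$ gives $\E_\mu\sum_{n<T}\mu_n(w_r)\le Cr(s+T/s)$. Take $s=2\max\{r,\sqrt T\}$.
\end{proof}

From now on we work at the scale
\[
R=\min\{\sqrt N,L\},\qquad w=w_R .
\]

\begin{lemma}\label{barriers}
There is a function $h$ on $D_L$ which differs from a constant by at most $Cw$ and satisfies
\[
c\min\Big\{1,\frac{1+\delta}R\Big\}\le h\le C\min\Big\{1,\frac{1+\delta}R\Big\},\qquad Qh\ge h-C\frac w{R^2}.
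\]
The function $\psi=1+\min\{1,\delta/R\}^{1/2}$ satisfies
\[
Q\psi\le\psi-cR^{-1/2}(1+\delta)^{-3/2}\1_{\{\delta<R\}}.
\]
\end{lemma}

\begin{proof}
Take $h=(f_{r_0,R}+\eps)/R$. Since $q\le Cw_{r_0}$, the positive term in \eqref{subeq} exceeds the loss $\eps q$ when $\eps$ is a small constant. The other properties of $h$ follow from the formula for $F$.

If $\delta(x)\ge R$, then $Q\psi(x)\le2=\psi(x)$. Suppose $\delta(x)<R$, and let $\xi_1$ be the component of $\xi$ along the inner normal at a nearest boundary point. By convexity, $\delta(x+\xi)\le\delta(x)+\xi_1$ whenever $x+\xi\in D_L$. Hence
\[
Q\psi\le1-q+R^{-1/2}\,\bE\sqrt{(\delta+\xi_1)^+}.
\]
By Taylor's formula and (P1), the expectation equals $\sqrt\delta-\frac a4\delta^{-3/2}+O(\delta^{-5/2})$ as $\delta\to\infty$. This proves the claim for $\delta$ above some constant. Below that constant, \eqref{q} gives $\psi-Q\psi\ge c-CR^{-1/2}$.
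\end{proof}

\begin{lemma}\label{sample}
Suppose $c/R\le g\le C$. Let $\mu$ be the empirical measure of $N$ independent samples from $\nu$, and put $y=\mu(g)/\nu(g)-1$. Then
\[
\E y^2=\frac{\Var_\nu(g)}{N\nu(g)^2}\le\frac C{N\nu(g)},\qquad\E|y|^k\le C_kR^{1-k/2}\,\E y^2\quad(k\ge2),
\]
and $-\E\log(1+y)=\big(\frac12+O(R^{-1/2})\big)\E y^2$.
\end{lemma}

\begin{proof}
The first claim is clear. Since $N\ge R^2$, it gives $\E y^2\le C/R$. The variable $y$ is a sum of independent centred terms bounded by $CR/N\le C/R$, so the second claim is Rosenthal's inequality. Finally $1+y\ge c/R$, and so $|\log(1+y)-y+y^2/2|\le C|y|^3+CR|y|^5$.
\end{proof}

Write $H_n=\mu_n(h)$. This quantity is small only when most of the bank is close to the boundary. The next result is the key estimate.

\begin{prop}\label{key}
For every $p\ge1$, $T\le L^2$ and $x\ge0$,
\begin{align}
\E H^{-p}&\le C_p,\label{neg}\\
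\E\ell&\le\frac C{RL},\label{leak}\\
\E[\Lambda_T;\,\Lambda_T>x]&\le\frac{CT}{RL}\exp\Big(-\frac{cx}{1+\sqrt T/R}\Big).\label{tail}
\end{align}
\end{prop}

\begin{proof}
\emph{Step 1: a Lyapunov function.} At least half of the mass of $\mu_n$ lies in $\{h\le2H_n\}$. By Lemma \ref{barriers}, there is a constant $H_*>0$ such that, if $H_n<H_*$, then $1+\delta\le CH_nR<R$ on this set. Put
\[
I=R^{-2}H_n^{-3/2}\1_{\{H_n<H_*\}},\qquad J=\frac{\mu_n(w)}{R^2H_n}.
\]
Both are small, because $H_n\ge c/R$. The same lemma gives
\begin{equation}\label{det}
\mu_n(Q\psi)\le(1-cI)\mu_n(\psi),\quad\mu_n(Qh)\ge(1-CJ)H_n,\quad\mu_n(w)\ge c\1_{\{H_n<H_*\}}.
\end{equation}
For $\alpha,\beta\ge1$ let $W_n=Y_n(\psi)^\alpha/Y_n(h)^\beta$. We claim that, with constants depending on $\alpha$ and $\beta$,
\begin{equation}\label{drift}
\E[W_{n+1}|\cG_n]\le W_n\big(1+CR^{-2}\mu_n(w)-cI\big).
\end{equation}
Write $\nu=\nu_{n+1}$, $z=\mu_{n+1}(\psi)/\nu(\psi)-1$ and $y=\mu_{n+1}(h)/\nu(h)-1$. Then
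\[
W_{n+1}=\frac{Y_n(Q\psi)^\alpha}{Y_n(Qh)^\beta}\,\frac{(1+z)^\alpha}{(1+y)^\beta}.
\]
We have $z\in[-\frac12,1]$ and $1+y\ge c/R$. Treating the cases $y\ge-\frac12$ and $y<-\frac12$ separately,
\[
\frac{(1+z)^\alpha}{(1+y)^\beta}\le1+\alpha z-\beta y+C(z^2+y^2)+CR^\beta|y|^{2\beta+2}.
\]
By Lemma \ref{sample}, the conditional mean of the right side is at most $1+C\E[z^2+y^2|\cG_n]$.

Both $h$ and $\psi$ differ from a constant by at most $Cw$, and $Qw\le Cw$. So their variances under $\nu$ are at most $C\mu_n(w)$. Also $\nu(h)\ge H_n/2$. With the last part of \eqref{det}, this gives
\[
\E[z^2+y^2|\cG_n]\le\frac CN\min\Big\{\frac{\mu_n(w)}{H_n^2},\frac1{H_n}\Big\}\le CJ .
\]
Thus $\E[W_{n+1}|\cG_n]\le W_n(1-cI+CJ)$. Finally, $1/H_n\le\eps H_n^{-3/2}+C_\eps$ and \eqref{det} imply $J\le\eps I+C_\eps R^{-2}\mu_n(w)$. This proves \eqref{drift}.

\medskip
\emph{Step 2: negative moments.} Take $\alpha=\beta=p$. Then $W_n$ is a bounded function of $\mu_n$, comparable to $H_n^{-p}$. Put $S=\E[H^{-p}\mu(w)]$. Stationarity and \eqref{drift} give $\E[H^{-p-3/2};H<H_*]\le CS$. For $t\le H_*$ it follows that
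\[
S\le t^{-p}\rho(w)+Ct^{3/2}S .
\]
Taking $t$ small and using Lemma \ref{occ}, we get
\begin{equation}\label{local}
\E[H^{-p}\mu(w)]\le C_pR/L .
\end{equation}
Together with \eqref{det}, this implies \eqref{neg}.

\medskip
\emph{Step 3: leakage.} Take $\alpha=1$ and $\beta=2$, so that $W_n=U_n/Z_n$ with $U_n=\mu_n(\psi)/H_n^2$. By \eqref{drift} and \eqref{local}, $\E[U_1/(1-\ell_0)]\le\E U_0+C/(RL)$. Since $\E U_1=\E U_0$,
\begin{equation}\label{wleak}
\E[\ell_0H_1^{-2}]\le C/(RL).
\end{equation}
This implies \eqref{leak}.

\medskip
\emph{Step 4: the tail of $\Lambda_T$.} Put $A_T=R^{-2}\sum_{n<T}\mu_n(w)$ and $\tau=1+\sqrt T/R$. By Lemma \ref{occ}, $\E_\mu A_T\le C\tau$ for every $\mu$, and the increments of $A$ are at most $1$. We use Khasminskii's argument. Restart the chain each time $A$ has grown by $2C\tau$. By Markov's inequality, each further restart occurs before $T$ with probability at most $\frac12$. Hence $\P_\mu(A_T>x)\le C\e^{-cx/\tau}$.

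With $W$ as in Step 3, $W_n\e^{-CA_n}$ is a supermartingale and $W_n\ge c\,\e^{\Lambda_n}$. Therefore
\[
\P_\mu(\Lambda_T>x)\le\P_\mu(CA_T>x/2)+C\mu(h)^{-2}\e^{-x/2}\le C\mu(h)^{-2}\e^{-cx/\tau}.
\]
If $C_0$ bounds the increments of $\Lambda$, then
\[
(\Lambda_T-x-C_0)^+\le\sum_{n<T}(\Lambda_{n+1}-\Lambda_n)\1_{\{\Lambda_T-\Lambda_{n+1}>x\}}.
\]
By the Markov property at time $n+1$ and \eqref{wleak}, each term has mean at most $C\e^{-cx/\tau}/(RL)$. Replacing $x$ by $x/2$ gives \eqref{tail} for $x\ge4C_0$. For smaller $x$ it follows from \eqref{leak}.
\end{proof}

\section{Proof of Theorem \ref{above}}\label{Sabove}

In this section we assume only that $N\ge\theta L^2$ for a fixed $\theta>0$, so that $R$ is comparable to $L$. Constants may depend on $\theta$. The symbol $o(\cdot)$ refers to $L\to\infty$, uniformly in $N$. We put $T=\lfloor L^2\rfloor$.

\begin{lemma}\label{hopf}
We have $\varphi\ge ch\ge c'/L$. Hence $\E\mu(\varphi)^{-p}+\E\nu(\varphi)^{-p}\le C_p$ for all $p\ge1$.
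\end{lemma}

\begin{proof}
Let $g=h+f_{\eps L,2L}$. On the set $\{\bd\le\eps L\}$ we have $L^2(Qg-g)\ge c\eps^{-2}-C\eps^{-1}-C$, which is positive for a small fixed $\eps$. Off this set, $C\varphi\ge g$ for some $C$, by Lemma \ref{spec}. Since $Q\varphi\le\varphi$ and $Q^n1\to0$, the maximum principle gives $C\varphi\ge g$ everywhere. The moment bounds follow from \eqref{neg} and $\nu_{n+1}(\varphi)\ge\lambda\mu_n(\varphi)$.
\end{proof}

Put $q_n=1-Q^n1$, so that $q_1=q$. By Lemma \ref{m2f} and \eqref{leak},
\begin{equation}\label{qn}
\rho(q_n)=\E[1-Z_n]\le Cn/L^2,\qquad\eta(q_n)=1-\lambda^n\le Cn/L^2 .
\end{equation}

\begin{lemma}\label{fluct}
\begin{itemize}
\item[(i)] If $|f|\le1$, then $\E(\mu(f)-\eta(f))^2+|\rho(f)-\eta(f)|\le CL^2/N$.
\item[(ii)] If $1\le n=o(L^2)$, then $\E(\mu(q_n)-\eta(q_n))^2=o(n/N)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $g=f-\eta(f)$, $g_i=\lambda^{-i}Q^ig$ and $\Gamma=\sum_{i\ge0}\e^{\gamma i/L^2}g_i^2$. Note that
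\[
\frac{\nu_n(g_i)}{\nu_n(\varphi)}=\frac{\mu_{n-1}(g_{i+1})}{\mu_{n-1}(\varphi)},
\]
and that $g_i\to0$ uniformly. Telescoping backwards in time gives
\[
\frac{\mu_0(g)}{\mu_0(\varphi)}=\sum_{i\ge0}(A_i-B_i),\qquad A_i=\frac{\mu(\bar g_i)}{\nu(\varphi)},\qquad B_i=A_i\,\frac y{1+y}.
\]
In the $i$-th term $\mu=\mu_{-i}$, $\nu=\nu_{-i}$, $\bar g_i=g_i-\varphi\,\nu(g_i)/\nu(\varphi)$ and $y=\mu(\varphi)/\nu(\varphi)-1$. We have $\nu(\bar g_i)=0$ and $\nu(\bar g_i^2)\le4\nu(g_i^2)/\nu(\varphi)^2$. The $A_i$ are martingale differences, so by stationarity
\[
\E\Big(\sum_iA_i\Big)^2\le\frac4N\,\E[\nu(\Gamma)\nu(\varphi)^{-4}].
\]
For $k=2,4$, expand $y^k\mu(\bar g_i)^2$ as a sum over the samples. A term has non-zero conditional mean only if each index in it is repeated. This gives
\[
\E[y^k\mu(\bar g_i)^2\,|\,\nu]\le CN^{-1-k/2}\nu(\varphi)^{-k}\nu(\bar g_i^2).
\]
Since $y^2/(1+y)^2\le4y^2+CL^2y^4$ and $L^2\le CN$, we get $\E B_i^2\le CN^{-2}\E[\nu(g_i^2)\nu(\varphi)^{-8}]$. By the Cauchy--Schwarz inequality,
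\[
\E\Big(\sum_iB_i\Big)^2\le CL^2\sum_i\e^{\gamma i/L^2}\E B_i^2\le\frac{CL^2}{N^2}\E[\nu(\Gamma)\nu(\varphi)^{-8}].
\]
Now use Lemma \ref{hopf}, $\E\nu=\rho$ and $\varphi\le1$. We obtain
\begin{equation}\label{Gamma}
\E\mu(g)^2\le\E\frac{\mu(g)^2}{\mu(\varphi)^2}\le\frac CN\rho(\Gamma^2)^{1/2},\qquad
\Big|\E\frac{\mu(g)}{\mu(\varphi)}\Big|^2\le\frac{CL^2}{N^2}\rho(\Gamma^2)^{1/2}.
\end{equation}

(i) By \eqref{gap}, $\Gamma\le CL^2$, which gives the mean square bound. For the bound on the mean, write
\[
\rho(g)=\eta(\varphi)\,\E\frac{\mu(g)}{\mu(\varphi)}+\E\Big[(\mu(\varphi)-\eta(\varphi))\frac{\mu(g)}{\mu(\varphi)}\Big],
\]
and apply \eqref{Gamma} and the Cauchy--Schwarz inequality.

(ii) Take $f=q_n$. Then $\sum_iQ^iq_n\le n$. By Lemma \ref{spec} and the continuity of $t\mapsto P_t1$, we have $\|Q^{\lfloor\eps L^2\rfloor}q_n\|_\infty\to0$ for each $\eps>0$. Let $q^*=\sup_iQ^iq_n$. Using \eqref{qn},
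\[
\sum_{i<2T}g_i^2\le Cnq^*+o(n),\qquad\sup_x\sum_{T\le i<2T}g_i(x)^2=o(n).
\]
For $j\ge1$, $g_{i+jT}=(\lambda^{-jT}Q^{jT}-\Pi)g_i$. By \eqref{gap}, this signed kernel has total variation at most $C\e^{-\gamma j}$. The Cauchy--Schwarz inequality gives $\sum_{T\le i<2T}g_{i+jT}^2\le\e^{-2\gamma j}o(n)$. Hence $\Gamma\le Cnq^*+o(n)$.

Finally, $q^*\le1$ and $q^*\le q_{\lfloor\eps L^2\rfloor+n}+\|Q^{\lfloor\eps L^2\rfloor}q_n\|_\infty$. So $\rho(q^*)\to0$ by \eqref{qn}. Now apply \eqref{Gamma}.
\end{proof}

We also need lower bounds. Put $v=\E[\Var_\nu(\varphi)/\nu(\varphi)^2]$.

\begin{lemma}\label{nondeg}
We have $c\le v\le C$. For each non-constant $f\in C(\bar D)$ and all large $L$, $\E(\mu(f)-\eta(f))^2\ge c_fL^2/N$.
\end{lemma}

\begin{proof}
By Lemma \ref{occ}, there is a compact set $K\subset D$ with non-empty interior and $\rho(K)\ge\frac12$. Let $L^2/2\le j\le L^2$. Apply Lemma \ref{m2f} with $p=2$, keeping only the event that there is no replacement. For uniformly bounded $u$,
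\begin{align}
\E[Z_j^2\Var_{\nu_j}(u)]&\ge\tfrac12(1-1/N)^j\,\E\big[(\mu_0Q^j)^{\otimes2}\big((u(x)-u(y))^2\big)\big]\notag\\
&\ge c\iint_{K^2}(u(x)-u(y))^2\dd x\dd y-o(1).\label{varlow}
\end{align}
The second line uses Lemma \ref{spec} and the positivity of the heat kernel on $K\times K$. Taking $u=\varphi$ gives $v\ge c$. Lemma \ref{hopf} gives $v\le C$.

For $g=f-\eta(f)$ we have the martingale decomposition
\[
Y_T(g)=\mu_0(Q^Tg)+\sum_{j=1}^TZ_j(\mu_j-\nu_j)(Q^{T-j}g).
\]
Since $Z_T\le1$, it gives $\E\mu(g)^2\ge N^{-1}\sum_j\E[Z_j^2\Var_{\nu_j}(Q^{T-j}g)]$. For $L^2/2\le j\le3L^2/4$, the function $Q^{T-j}g$ is within $o(1)$ of $P_t(f-\eta_D(f))$ for some $t\in[\frac14,\frac12]$. These functions are analytic in $D$, non-zero, and vanish on $\partial D$. So none is constant on $K$. By compactness in $t$, the right side of \eqref{varlow} is bounded below for all these $j$.
\end{proof}

\begin{prop}\label{biasabove}
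We have
\begin{equation}\label{logbias}
\E[-\log(1-\ell)]=-\log\lambda+\frac{v+o(1)}{2N},\qquad\keff-k_{N,L}=k_\infty\frac{v+o(1)}{2N}.
\end{equation}
\end{prop}

\begin{proof}
With $y=\mu_1(\varphi)/\nu_1(\varphi)-1$, we have $\mu_1(\varphi)=\lambda\mu_0(\varphi)(1+y)/(1-\ell_0)$. Take logarithms, and use stationarity and Lemma \ref{sample}. This gives the first formula. Since $\eta(q)=1-\lambda$ and $1-\ell\ge c$,
\[
-\log(1-\ell)=-\log\lambda+\frac{\ell-\eta(q)}\lambda+O\big((\ell-\eta(q))^2\big).
\]
The remainder has mean $o(1/N)$, by Lemma \ref{fluct}(ii) with $n=1$. As $\keff-k_{N,L}=k_\infty(\E\ell-\eta(q))$, the second formula follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{above}]
The total variation bound is Lemma \ref{fluct}(i). Since $\nu_1(f)=\E[\mu_1(f)|\cG_0]$, the same lemma and Lemma \ref{spec} show that $\nu(\varphi)\to\eta_D(\varphi_D)$ and $\nu(\varphi^2)\to\eta_D(\varphi_D^2)$ in probability. Lemma \ref{hopf} gives uniform integrability. So $v\to\eta_D(\varphi_D^2)/\eta_D(\varphi_D)^2-1$, and \eqref{logbias} completes the proof.
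\end{proof}

The same estimates show that averaging does not repair the source at the threshold itself.

\begin{prop}\label{window}
If $L\to\infty$ and $N/L^2$ has a limit in $(0,\infty)$, then $\rho$ does not converge weakly to $\eta_D$.
\end{prop}

\begin{proof}
Suppose that it does. By Lemma \ref{spec}, $\rho(q_{\lfloor tL^2\rfloor})\to1-\e^{-\lambda_Dt}$ for each $t>0$. A diagonal argument gives $1\le n=o(L^2)$ such that
\[
\E[1-Z_n]=\rho(q_n)=(\lambda_D+o(1))n/L^2 .
\]
On the other hand, \eqref{logbias} and Lemma \ref{nondeg} give $\E\Lambda_n\ge(\lambda_D+c)n/L^2$. We reach a contradiction by showing that these two means differ by $o(n/L^2)$.

Put $s=\E[Z_n|\cG_0]=1-\mu_0(q_n)$ and $\pi=(1-1/N)^n$. Lemma \ref{m2f} with $p=2$ gives $\E[Z_n^2|\cG_0]\le\pi s^2+(1-\pi)s$. So the conditional variance of $Z_n$ is at most $n\mu_0(q_n)/N$. By Lemma \ref{fluct}(ii) and \eqref{qn},
\[
\E(1-Z_n)^2\le\E\mu(q_n)^2+\frac nN\rho(q_n)=o(n/L^2).
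\]
On $\{\Lambda_n\le x\}$ we have $0\le\Lambda_n-(1-Z_n)\le C_x(1-Z_n)^2$. By \eqref{tail}, the complement contributes at most $C\e^{-cx}n/L^2$. Let $x\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{below}}\label{Sbelow}

In this section $N\le\theta_0L^2$, where $\theta_0$ is a small constant. Thus $R=\sqrt N$.

\subsection{The width of the cluster}

Leakage is now rare, and we must control the cluster at the times when it leaks. Call two lines $x,y$ of generation $n$ \emph{$t$-close} if
\[
x_j=y_j\ \text{ for }j\le n-2\lceil tN\rceil,\qquad|x_j-y_j|\le tR\ \text{ for all }j\le n .
\]
Let $B_t$ be the set of pairs that are not $t$-close.

\begin{lemma}\label{close}
For $1\le t\le L^2/(4N)$,
\[
\E\mu^{\otimes2}(B_t)\le C\e^{-c\sqrt t},\qquad\E\mu^{\otimes2}\big(q(x)\1_{B_t}\big)\le\frac C{RL}\e^{-c\sqrt t}.
\]
\end{lemma}

\begin{proof}
Put $T=\lceil tN\rceil$, so that $2T\le L^2$. In the two-particle system, let $M^i$ be the largest displacement along the first $2T$ histories of particle $i$, placed end to end. Let $E$ be the event that there is no replacement in the first $T$ steps, or that $\max\{M^1,M^2\}>tR/4$. Off $E$, the pair is $t$-close at every time $n\in[T,2T)$. By \eqref{max}, $\bP(E)\le C\e^{-2c_1t}$ for some $c_1>0$. Put $\eps=c_1/4$.

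By stationarity, and by splitting according to whether $\Lambda_{2T}>\eps t$,
\[
T\,\E\mu^{\otimes2}\big(q(x)\1_{B_t}\big)\le\E[\Lambda_{2T};\Lambda_{2T}>\eps t]+\e^{2\eps t}\sum_{n=T}^{2T-1}\E Y_n^{\otimes2}\big(q(x)\1_{B_t}\big).
\]
By \eqref{tail}, the first term is at most $CT\e^{-c\sqrt t}/(RL)$. By Lemma \ref{m2f}, the $n$-th summand is at most the probability that $E$ occurs and particle $1$ first leaves $D_L$ in step $n+1$. These events are disjoint, and each implies $\delta(X_0^1)\le M^1$. By Lemma \ref{occ}, their total probability is at most
\[
\frac CL\,\bE[1+M^1;E]\le\frac{C\sqrt T}L\e^{-c_1t}\le\frac{CT}{RL}\e^{-c_1t}.
\]
This proves the second bound. In the same way, $\E\mu^{\otimes2}(B_t)\le\P(\Lambda_{2T}>\eps t)+\e^{2\eps t}\bP(E)$, and \eqref{tail} gives the first.
\end{proof}

If $\theta_0$ is small, then $tR$ exceeds the diameter of $D_L$ at $t=L^2/(4N)$. So both bounds hold for all $t\ge1$ when $B_t$ is replaced by $\{|x_j-y_j|>tR\}$, for any fixed $j$. Also, if $4N\le s\le L^2$, two lines of generation $s$ with $x_0\ne y_0$ are not $s/(4N)$-close. Integrating over $t$, and using \eqref{leak} for small $t$ and $s$, we get
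\begin{equation}\label{ancestors}
\E\mu_s^{\otimes2}\big(q(x)|x_0-y_0|\big)\le\frac CL\e^{-c\sqrt{s/N}},\qquad0\le s\le L^2 .
\end{equation}

\subsection{The leakage}

\begin{prop}\label{leakbelow}
For $N\le\theta_0L^2$ we have $c/(L\sqrt N)\le\E\ell\le C/(L\sqrt N)$.
\end{prop}

\begin{proof}
The upper bound is \eqref{leak}. For the lower bound let $f=1-\e^{-\delta/L}$. With $\xi_1$ as in the proof of Lemma \ref{barriers},
\[
Qf\le\bE\big(1-\e^{-(\delta+\xi_1)/L}\big)^+\le f-\frac c{L^2}+\frac CL\e^{-\kappa\delta}.
\]
Stationarity gives $\rho(f-Qf)=\E[\ell\,\mu(Qf)/(1-\ell)]$. We have $Qf(y)\le C(1+\delta(x)+|x-y|)/L$ for all $x,y$, and $q(1+\delta)\le C\e^{-\kappa\delta/2}$. Therefore
\[
\frac cL\le\rho(\e^{-\kappa\delta/2})+\E\mu^{\otimes2}\big(q(x)|x-y|\big).
\]
Let $t\ge1$. Splitting at $\delta=t$, and using \eqref{q} and Lemma \ref{occ}, the first term is at most $C_t\E\ell+C\e^{-ct}/L$. By Lemma \ref{close}, the second is at most $tR\,\E\ell+C\e^{-c\sqrt t}/L$. Take $t$ to be a large constant.
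\end{proof}

\subsection{The Neumann condition}

\begin{prop}\label{neumann}
Let $N\to\infty$ and $N/L^2\to0$. If $f\in C_c^\infty(\mathbb R^3)$ has zero normal derivative on $\partial D$, then $\rho(\Delta f)\to0$. Here $\rho$ is regarded as a measure on $D$.
\end{prop}

\begin{proof}
Fix an integer $K\ge1$. Put $T=KN$ and $\eps=\sqrt T/L$, so that $\eps\to0$. For a line $x$ of generation $T$, put
\[
F(x)=f(x_T/L)-f(x_0/L).
\]
We estimate $\E\mu_T(F)$ in two ways.

\medskip
\emph{Step 1: $|\E\mu_T(F)|\le C\eps^2/K$, where $C$ depends on $f$ but not on $K$.} Let $G(x)=f(x_0/L)$. By stationarity, $\E\mu_T(F)=\E\mu_0(G)-\E\mu_T(G)$. For $s\ge0$,
\[
\E[\mu_{s+1}(G)|\cG_s]-\mu_s(G)=\frac{\mu_s((1-q)G)}{1-\ell_s}-\mu_s(G)
=\frac{\mu_s^{\otimes2}\big(q(x)(G(y)-G(x))\big)}{1-\ell_s}.
\]
By \eqref{ancestors}, the mean of this is at most $CL^{-2}\e^{-c\sqrt{s/N}}$ in absolute value. The sum over $s<T$ is at most $CN/L^2=C\eps^2/K$.

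\medskip
From here on, constants may depend on $f$, $K$ and $p$.

\medskip
\emph{Step 2: for each $p\ge1$,}
\begin{equation}\label{weighted}
\E[Z_T^{p-1}Y_T(F)]=a\eps^2\rho(\Delta f)+o(\eps^2).
\end{equation}
By Lemma \ref{m2f}, the left side equals $\bE[F;\zeta>T]$ in the $p$-particle system, where we write $F$ for $F(X^1)$. Call the \emph{family} the set of histories performed up to time $T$ by descendants of the initial particle $1$. The labels determine which histories belong to it. Let $A$ be the event that all histories in the family stay in $D_L$. Let $A'$ be the same event for the remaining histories. Given the labels and the starting points, $(F,A)$ is independent of $A'$. We have
\[
\bE[F;\zeta>T]=\bE F-\bE[F;(A')^c]-\bE[F;A^c\cap A'].
\]
Let $M$ be twice the sum over $i\le p$ of the largest displacement along the $T$ histories of particle $i$. Going back in time, the index of a line can only decrease. So every point visited is within distance $M$ of its ancestor at time $0$. By \eqref{max}, $M/\sqrt T$ has bounded moments of all orders.

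Taylor's formula gives $\bE[F|X_0^1]=a\eps^2(\Delta f)(X_0^1/L)+O(\eps^3)$. By Lemma \ref{occ}, $\bP((A')^c)\le C\eps$. So the first two terms sum to $a\eps^2\rho(\Delta f)+O(\eps^3)$. It remains to prove that
\begin{equation}\label{sym}
\bE\big|\bE[F\1_{A^c}\,|\,X_0^1,\text{labels}]\big|=o(\eps^2).
\end{equation}

Note that $|F|\le CM/L$, and that $A^c$ implies $\delta(X_0^1)\le M$. Fix $t>1$. By Lemma \ref{occ}, starting points with $\delta\notin[\sqrt T/t,t\sqrt T]$ contribute at most $C\eps^2/t+o(\eps^2)$ to \eqref{sym}. The other starting points have $\rho$-measure at most $Ct\eps$. It therefore suffices to show, uniformly over such points $x$, that the inner expectation has mean absolute value $o(\eps)$.

Let $z$ be the boundary point nearest to $x$. Let $A_z\supset A$ be the event that the family stays in the open half-space supporting $D_L$ at $z$. Put $\tau=\nabla f(z/L)$. Then
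\[
F=F_0+O\big((\delta(x)+M)M/L^2\big),\qquad F_0=\tau\cdot(X_T^1-x)/L,
\]
and the error has mean $O(t\eps^2)=o(\eps)$. By the Neumann condition, $\tau$ is tangent to the boundary. If $\tau\ne0$, reflect the whole family in the plane through $x$ orthogonal to $\tau$. By (P1), this preserves its law given the labels. It also preserves $A_z$, and it changes the sign of $F_0$. Hence $F_0\1_{A_z^c}$ has conditional mean zero. By the Cauchy--Schwarz inequality, we need only show that $\bP(A_z\setminus A\,|\,X_0^1=x)\to0$.

Consider a point of the half-space which is outside $D_L$ and within $O(\sqrt T)$ of $z$. Its height above the tangent plane is $O(T/L)=o(\sqrt T)$. Since $M/\sqrt T$ is tight, it is enough to show that the minimal height of the family lies in $(0,o(\sqrt T)]$ with vanishing probability. The number of replacements has mean at most $p^2K$, so the family is the union of a tight number of lines. Given the labels, each line consists of at most $T$ independent histories, and starts at a height in $[\sqrt T/t,t\sqrt T]$. The minimum of a Brownian motion has no atom below its starting point. Donsker's theorem now gives the claim. Letting $t\to\infty$ proves \eqref{sym} and \eqref{weighted}.

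\medskip
\emph{Step 3: removing the weights.} Write $Z=Z_T$ and $\Lambda=\Lambda_T$. For $J\ge1$,
\[
\mu_T(F)=\sum_{j<J}(1-Z)^j\,Y_T(F)+(1-Z)^J\mu_T(F).
\]
The polynomial $\sum_{j<J}(1-Z)^j$ takes the value $1$ at $Z=1$. By \eqref{weighted}, the first part therefore has mean $a\eps^2\rho(\Delta f)+o(\eps^2)$ for each fixed $J$.

For the second part, put $S(x)=|x_T-x_0|/\sqrt T$, so that $|F|\le C\eps S$. Let $t\ge1$. Split according to whether $S>t+\Lambda$, and use $\mu_T=\e^\Lambda Y_T$ and $1-Z\le\Lambda$. This gives
\[
(1-Z)^J\mu_T(S)\le(1+t)\Lambda(1-Z)^{J-1}+(1-Z)\,Y_T(S_t),\qquad S_t=\e^{2S}\1_{\{S>t\}}.
\]
By \eqref{tail}, for any $x\ge0$ the first term has mean at most
\[
C(1+t)\eps\big((1-\e^{-x})^{J-1}+\e^{-cx}\big).
\]
For the second term use Lemma \ref{m2f} with $p=1$ and $p=2$, and then Lemma \ref{occ}. Its mean is at most
\[
\bE[S_t(X^1);\zeta\le T]\le\frac CL\bE[S_t(X^1)(1+M)]\le C\eps\,\e^{-t}.
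\]
Here we used that $\bE\,\e^{6S(X^1)}$ is bounded for large $T$, by (P1). Choosing $t$, then $x$, then $J$ large, we conclude that
\[
\E\mu_T(F)=a\eps^2\rho(\Delta f)+o(\eps^2).
\]
Comparison with Step 1 gives $\limsup|\rho(\Delta f)|\le C/K$, where $C$ does not depend on $K$. Let $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{below}]
Let $g\in C^\infty(\bar D)$ have average $\bar g$ over $D$. The Neumann problem $\Delta f=g-\bar g$ has a solution in $C^\infty(\bar D)$, which extends smoothly to $\mathbb R^3$. By Proposition \ref{neumann}, $\rho(g)\to\bar g$. So $\rho$ converges to the uniform law. By Lemma \ref{close}, $\E\mu^{\otimes2}(|x-y|^2)\le CN=o(L^2)$. After rescaling, $\mu_0$ is thus close to the unit mass at a point sampled from it. That point has law $\rho$, which proves the convergence in law.

For the width, take $T=KN$. By \eqref{leak}, $\E[1-Z_T^2]\to0$. By Lemma \ref{m2f}, a pair sampled from $\mu_T$ is then close in total variation to the two-particle system without killing. In that system, the time since the last replacement, divided by $N$, converges to a standard exponential variable as $N$ and then $K$ tend to infinity. At $j$ steps after a replacement, the separation is a sum of $2j$ independent copies of $\xi$, with mean square $12aj$. So $|x-y|^2/N$ converges in law to a variable of mean $12a$. Lemma \ref{close} gives uniform integrability.
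\end{proof}

\section{Proof of Theorem \ref{main}}\label{Sfinal}

We have $\keff-k_{N,L}=k_\infty(\E\ell-(1-\lambda))$ and $1-\lambda\le C/L^2$. So Proposition \ref{leakbelow} gives \eqref{bias} when $N\le\theta L^2$, for a small enough constant $\theta$. When $N\ge\theta L^2$, \eqref{bias} follows from Proposition \ref{biasabove} and Lemma \ref{nondeg}.

The upper bound in \eqref{mse} is trivial for $N\le L^2$, and is Lemma \ref{fluct}(i) otherwise. It suffices to check the lower bound along sequences with $N,L\to\infty$ and $N/L^2$ convergent in $[0,\infty]$. If the limit is positive, Lemma \ref{nondeg} applies. If it is zero, Theorem \ref{below} shows that the mean square error tends to $|D|^{-1}\int_D(f-\eta_D(f))^2>0$.

Since $k_\infty-\keff\sim k_\infty\lambda_D/L^2$, \eqref{bias} shows that (i) and (iv) are equivalent. By \eqref{mse} and Lemma \ref{spec}, (i) implies (ii). By bounded convergence, (ii) implies (iii). If (i) fails, then $N/L^2$ has a finite limit along a subsequence. Then (iii) fails, by Theorem \ref{below} if the limit is zero and by Proposition \ref{window} if it is positive. \qed

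\section{Concluding remarks}\label{Sremarks}

\subsection{Monte Carlo considerations}

The dominance ratio $\mathrm{DR}$ is the modulus of the second eigenvalue of $Q$ divided by the first. The perturbation argument in Lemma \ref{spec} shows that $1-\mathrm{DR}$ is of order $L^{-2}$. So the criterion of Theorem \ref{main} can be written as $N(1-\mathrm{DR})\to\infty$. The population must be large compared with the number of generations that the source takes to relax.

Since $\rho$ and $k_{N,L}$ are averages over infinitely many generations, a longer run cannot make up for too few neutrons. Nor can independent repetitions. The bias also has the unsafe sign: the reactor appears less reactive than it is. For $N\ll L^2$, the computed leakage is too large by a factor of order $L/\sqrt N$.

\subsection{Scope and open questions}

The proofs cover homogeneous media and the multinomial population control of Section \ref{Salg}. We expect the same threshold for periodic fuel lattices, but have not proved it. Combing and sampling without replacement change the rate at which ancestral lines merge. It is natural to expect $N$ to be replaced by an effective population size for those methods, and this too is open. We have also not identified the limit law of the source when $N/L^2$ has a finite positive limit, nor shown that $L\sqrt N(\keff-k_{N,L})$ converges in the clustered phase.

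\end{document}
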